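# Characterizing key-cast with colluding eavesdropping nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In key-cast, the nodes of an acyclic network use independent randomness to give a set of terminals a common secret key. Langberg and Effros characterized the networks in which this is possible when the eavesdropper observes one node. We allow the eavesdropper to observe any member of an arbitrary family of node coalitions. We give necessary and sufficient combinatorial conditions for key-cast with zero error and vanishing leakage, and for key-cast with perfect secrecy and vanishing error. The two conditions coincide for one node and differ for two. Deciding them is PSPACE-complete and coNP-complete, respectively. When error and leakage must both be zero, we characterize feasibility for coalitions of two nodes, for two terminals, and for linear codes. With three nodes and three terminals, linear codes no longer suffice.

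## I. Introduction

Encryption, authentication and many distributed protocols assume that their users already share a secret key. The *key-cast* problem of Langberg and Effros [2] asks how a noiseless network can supply one. The terminals need not recover any particular source's randomness. They need only agree on some function of it that the eavesdropper does not know.

We study whether any key can be established when every node can generate randomness. The closest earlier result is the main theorem of [1], which answers this question for an eavesdropper who observes a single non-terminal node, and shows that binary linear codes suffice. Sayyari and Langberg [3] treat $\ell$ colluding nodes. They obtain key rates under vertex-connectivity hypotheses, but do not characterize the networks in which a key exists.

More is known when a given sender must deliver a message, as in secure network coding [4]. Jain [5] treats wiretapped edges, and Renault, Renou and Tomala [6] treat node coalitions. For one sender and one receiver, the criterion is that, among the nodes that can reach the receiver, an undirected sender–receiver path avoids each eavesdropping set. Ando et al. [7] study a related one-symbol problem on undirected networks.

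We ask the following questions about an arbitrary acyclic network and an arbitrary family of coalitions.

**Question 1 (Zero error).** When can the terminals decode a key without error, with arbitrarily small leakage to every coalition?

**Question 2 (Zero leakage).** When can the terminals decode a perfectly secret key with arbitrarily small error?

**Question 3 (Perfect key-cast).** When can error and leakage both be zero, as in [1]?

Our answers use two objects associated with a coalition $Z$. The set $U$ consists of the nodes outside $Z$ that can reach every terminal. The *blocks* are the connected pieces that $Z$ cuts off from a terminal within that terminal's ancestors.

| Requirement | Range | Impossible exactly when, for some coalition | Theorem |
|---|---|---|---|
| Zero error | all instances | a game of flipping blocks leads from $\emptyset$ to $U$ | III.1 |
| Zero leakage | all instances | a "tangle-free" family of blocks covers $U$ | IV.1 |
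| Both zero | coalitions of at most two nodes, or at most two terminals | some blocks, restricted to $U$, partition $U$ | V.1 |
| Both zero, linear codes | all instances | the blocks' indicator vectors on $U$ span the all-ones vector | V.2 |

Questions 1 and 2 are thus answered completely. Question 3 remains open for nonlinear codes with at least three terminals and coalitions of at least three nodes. Two examples show what changes under collusion.

**• Blocks can be subtracted.** Take three sources and three terminals. One terminal hears from sources $\{1,2\}$ only through a common relay followed by an observed node, and hears from the remaining source directly. The other two terminals are connected likewise, with the sets $\{2\}$ and $\{2,3\}$. No choice of these sets partitions the sources. Nevertheless, the sequence $\emptyset\to\{1,2\}\to\{1\}\to\{1,2,3\}$ will show that the eavesdropper learns every key that is decoded without error.

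**• A small error can help.** Take the edges
$$s_i\to w_i,\quad h\to w_i,\quad w_i\to z_i\to d_i,\quad s_{3-i}\to d_i,\quad s_i\to d_3\qquad(i=1,2),\tag{1}$$
with terminals $d_1,d_2,d_3$ and $Z=\{z_1,z_2\}$. Again no zero-error key is secret, but a key with small error exists. Informally, $s_1$ and $s_2$ draw $a,b\in\{\pm1\}^n$, and the key is the sign of $\langle a,b\rangle$. The helper $h$ has $w_1$ and $w_2$ overwrite a secret number of coordinates, about $n^{3/4}$, with common random signs before forwarding $a$ and $b$. A terminal sees at most one altered vector, so its inner product moves by about $n^{3/8}\ll\sqrt n$. The eavesdropper sees two, so its inner product moves by an unknown amount far larger than $\sqrt n$.

Section II gives the model. Sections III–V address the three questions in order. The Appendix contains the examples and the complexity proofs.

## II. Model

**• Instance.** An instance $\mathcal I=(G,D,\mathcal Z)$ consists of a finite acyclic directed graph $G=(V,E)$, a nonempty set $D$ of terminals with no outgoing edges, and a nonempty family $\mathcal Z$ of coalitions $Z\subseteq V\setminus D$. We write $\mathcal Z_\ell$ for the family of all coalitions of size at most $\ell$. The setting of [1] is $\mathcal Z_1$.

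**• Key-codes.** Each node $v$ holds a variable $M_v$, uniform on a finite set chosen by the designer. These variables are independent. The *view* $Y_v$ consists of $M_v$ and the messages entering $v$. Each message is a function of its sender's view, and alphabet sizes are unrestricted. A node set used as a subscript denotes a tuple, so coalition $Z$ observes $Y_Z$, including its own randomness.

The key $K$ is a function of $M_V$ with values in a set of size at least two. Terminal $d$ computes an estimate $K_d$ from $Y_d$. The *error* is $\max_d\Pr[K_d\ne K]$. The *leakage* is the maximum over $Z\in\mathcal Z$ of the total variation distance between $(K,Y_Z)$ and $(K^*,Y_Z)$, where $K^*$ is uniform and independent of $Y_Z$.

**Definition II.1 (Feasibility).** The instance is

- *perfectly feasible* if some code has error and leakage zero;
- *linearly feasible* over a finite field $\mathbb F$ if there is such a code whose variables are vectors over $\mathbb F$ and whose maps are linear;
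- *zero-error feasible* if there are codes with a one-bit key, error zero and arbitrarily small leakage;
- *zero-leakage feasible* if there are codes with a one-bit key, leakage zero and arbitrarily small error.

Apart from linear codes in odd characteristic, our constructions need only uniform bits, as in [1].

**Lemma II.1.** In each of the last three senses, $\mathcal I$ is feasible if and only if $(G,D,\{Z\})$ is feasible for every $Z\in\mathcal Z$.

*Proof.* Necessity is clear. For sufficiency, run one code for each coalition, independently, and add the keys. In the linear case, first shorten each key to one coordinate. The error is at most the sum of the errors. The leakage to $Z$ is at most that of the code designed for $Z$, even if all other runs are revealed. ∎

We therefore analyze one coalition $Z$ at a time. All definitions below depend on $Z$.

## III. Answering Question 1

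### A. Preliminary notation and definitions

For $N\subseteq V$, let $\mathrm{An}(N)$ be the set of nodes with a directed path, possibly empty, to $N$. Sets of this form are *ancestral*. Put
$$A=\bigcap_{d\in D}\mathrm{An}(d),\qquad U=A\setminus Z.$$
The *trace* of a node set is its intersection with $U$.

**Definition III.1 (Parts and blocks).** The *parts* of an ancestral set $W$ are the connected components, ignoring directions, of the graph induced on $W\setminus Z$. The part of $\mathrm{An}(d)$ containing terminal $d$ is its *home* $C_d$. The other parts of $\mathrm{An}(d)$ are the *blocks* of $d$.

A block is a set of nodes, and one set may be a block of several terminals. If $W'\subseteq W$ are ancestral, each part of $W'$ lies in a part of $W$. In particular, a block $Q$ is a part of $\mathrm{An}(Q)$.

**Definition III.2 (Flipping game).** A set $T\subseteq U$ *respects* $W$ if the trace of every part of $W$ is contained in $T$ or disjoint from $T$. A *move* chooses a block $Q$ such that $T$ respects $\mathrm{An}(Q)$, and replaces $T$ by $T\mathbin\triangle(Q\cap U)$. Coalition $Z$ *wins* if a sequence of moves, possibly empty, leads from $\emptyset$ to $U$.

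Moves are reversible. A set that respects $W$ also respects every ancestral subset of $W$.

Given a code, let $B_W$ consist of $M_Z$ and all messages sent from $W$ to $Z$. It is a function of $Y_Z$. The next lemma is a network form of the standard rectangle property of interactive communication (see [8]).

**Lemma III.1.**

(i) If $W$ is ancestral, every level set of $B_W$ is a Cartesian product, with one factor for each part of $W$ and one for each remaining node. The corresponding groups of variables $M_v$ are therefore independent given $B_W$.

(ii) If $Q$ is a block of $d$, then $Y_d$ is a function of $B_{\mathrm{An}(Q)}$ and $M_{V\setminus Q}$.

*Proof.* (i) Let $m,m'$ be values of $M_V$ with the same $B_W$. Let $m''$ copy one of them on each part of $W$ and on each remaining node. We claim that a node in a part $P$ has under $m''$ the view it has under the assignment copied on $P$, and that a node in $Z\cap W$ has the same view under all three assignments.

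Use induction in topological order. For a node in $P$, all in-neighbors lie in $P\cup(Z\cap W)$, so the claim follows. For a node in $Z\cap W$, each incoming message is the one sent under $m$ or under $m'$. These agree because $B_W$ records them. This proves the claim, and hence $B_W(m'')=B_W(m)$.

(ii) Every edge from $Q$ to $\mathrm{An}(d)\setminus Q$ ends in $Z$, so its message is recorded in $B_{\mathrm{An}(Q)}$. The views in $\mathrm{An}(d)\setminus Q$ can now be computed in topological order. ∎

### B. Statement of the main theorem

**Theorem III.1.** *An instance is zero-error feasible if and only if no coalition wins. More precisely:*

*(a) If $Z$ wins, every key decoded without error is a function of $Y_Z$.*

*(b) If no coalition wins, let $\rho=2^{-|V|-1}$. For every large $n$ there is a code with $O(n)$ bits per edge, a key of $\lfloor\rho n\rfloor$ bits, error zero, and leakage at most $2^{-\rho n}$.*

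### C. Proof of Theorem III.1

**Converse.** In a zero-error code, $K$ is a function of $M_{\mathrm{An}(d)}$ for every $d$. Changing one coordinate outside $A$ therefore never changes $K$, so $K$ is a function of $M_A$.

Let $m,m'$ give the same $Y_Z$. In particular $m_Z=m'_Z$. For $T\subseteq U$, let $\kappa(T)$ be the key obtained by using $m'$ on $T$ and $m$ elsewhere. Then $\kappa(\emptyset)=K(m)$ and $\kappa(U)=K(m')$.

Consider a move from $T$ to $T'$ using a block $Q$ of $d$. Let $m^T$ use $m'$ on $T$ and on every part of $\mathrm{An}(Q)$ that meets $T$, and use $m$ elsewhere. Define $m^{T'}$ likewise. Both sets respect $\mathrm{An}(Q)$, so these assignments have keys $\kappa(T)$ and $\kappa(T')$. They differ only on $Q$, and by Lemma III.1(i) they have the same $B_{\mathrm{An}(Q)}$. By Lemma III.1(ii), terminal $d$ cannot distinguish them. Thus
$$\kappa(T)=\kappa(T')\quad\text{for every move }T\to T'.\tag{2}$$
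If $Z$ wins, it follows that $K(m)=K(m')$. This proves (a).

**Achievability.** Suppose $Z$ does not win. Set $F(T)=0$ if $T$ is reachable from $\emptyset$, and $F(T)=1$ otherwise. Moves preserve $F$, and $F(U)=1$.

Each node $v\notin Z$ draws a uniform bit $c_v$. Let $T(c)=\{v\in U:c_v=1\}$. Call an edge *split* if both its ends lie outside $Z$ and have different bits. Call a node $v\in V$ *quiet* if no split edge ends in $\mathrm{An}(v)$. The nodes communicate as follows.

- A quiet node sends its bit on each outgoing edge with both ends outside $Z$, and a blank on every other outgoing edge.
- A node that is not quiet sends a flag and its whole view on every outgoing edge.

Each node can tell from its view whether it is quiet. If $c$ is constant, $Z$ sees only blanks.

We claim that every terminal $d$ can compute $F(T(c))$. Descendants of non-quiet nodes are non-quiet. Hence $Y_d$ identifies the non-quiet nodes of $\mathrm{An}(d)$ and contains their views.

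Suppose $c$ and $c'$ give the same $Y_d$, and let $\Delta\subseteq\mathrm{An}(d)\setminus Z$ be the set on which they differ. All nodes of $\Delta$ are quiet, and $d\notin\Delta$. Consider an edge $(v,w)$ inside $\mathrm{An}(d)\setminus Z$. If $w$ is quiet, the edge is split under neither assignment, so both or neither of its ends lie in $\Delta$. If $w$ is not quiet, then $d$ knows both bits, so neither end lies in $\Delta$.

Thus $\Delta$ is a union of blocks $Q$ of $d$, and none of the sets $\mathrm{An}(Q)$ contains a split edge. Flipping the bits of a whole part of $\mathrm{An}(d)$ does not change which edges in $\mathrm{An}(d)$ are split. We may therefore flip these blocks one at a time, which gives moves from $T(c)$ to $T(c')$. This proves the claim.

We finish with privacy amplification [9]. Run $n$ independent rounds, and let $y\in\mathbb F_2^n$ list the decoded bits. Let $J$ be the set of rounds in which $c$ is constant. Each round belongs to $J$ independently, with probability at least $2^{1-|V|}=4\rho$. Given $J$ and all bits drawn in the other rounds, $Y_Z$ is fixed and $y_J$ is uniform.

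Let $K=Ly$, where $L$ is a binary matrix with $k=\lfloor\rho n\rfloor$ rows. The leakage is at most the probability that the columns of $L$ indexed by $J$ have rank less than $k$. Averaged over a uniformly random $L$, this probability is at most
$$2^k\,\mathbb E\,2^{-|J|}\le 2^{\rho n}(1-2\rho)^n\le2^{-\rho n}.$$
Fix an $L$ that meets this bound, and combine the coalitions as in Lemma II.1. This proves (b). Any one bit of the key shows zero-error feasibility. ∎

## IV. Answering Question 2

### A. Definitions and statement of the main theorem

**Definition IV.1 (Tangles).** A set $N\subseteq V\setminus Z$ is *linked* if it lies in a single part of $\mathrm{An}(N)$. A *tangle* is a family of at least two blocks whose union is linked. A family is *tangle-free* if none of its subfamilies, including itself, is a tangle.

Two distinct blocks that overlap form a tangle. Disjoint blocks may also form one, through their ancestors.

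We will use the following **splitting** twice. Suppose the union $N$ of a nonempty family $\mathcal C$ of blocks is not linked. Each block is connected, so $\mathcal C$ splits into nonempty families $\mathcal C_1,\dots,\mathcal C_t$, with $t\ge2$, that lie in distinct parts $P_1,\dots,P_t$ of $\mathrm{An}(N)$. Every tangle in $\mathcal C$ lies within one $\mathcal C_i$.

**Theorem IV.1.** *An instance is zero-leakage feasible if and only if, for every coalition, no tangle-free family of blocks covers $U$. If such a family exists for $Z$, then every code satisfies*
$$H(K\mid Y_Z)\le |V|\,(|D|+1)\max_{d\in D}H(K\mid Y_d).\tag{3}$$

Unlike Theorem III.1, this theorem does not assert that the rate stays bounded away from zero as the error decreases.

### B. The padding protocol

A *zero-sum vector* on $N$ is a vector $(t_v)_{v\in N}$ over a finite abelian group, uniform subject to $\sum_v t_v=0$. The use of edge pads below follows the path constructions of [1], [5], [6].

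**Lemma IV.1.** The nodes of a linked set $N$ can obtain the entries of a zero-sum vector that is independent of $Y_Z$.

*Proof.* Let $P$ be the part of $\mathrm{An}(N)$ containing $N$. Send an independent uniform pad along each edge inside $P$. Let $t_v$ be the sum of the pads entering $v$ minus the sum of those leaving $v$. Since $P$ is connected, this homomorphism maps onto all vectors on $P$ with sum zero. So $(t_v)_{v\in P}$ is a zero-sum vector.

Each $v\in P\setminus N$ routes $t_v$ along a directed path to a node of $N$, which adds it to its own entry. Given the routed values, the resulting vector on $N$ is uniform with sum zero. The coalition sees only routed values. ∎

**Definition IV.2 (Additive scheme).** Each node $v\notin Z$ holds data $R_v$, consisting of a private variable and its entries in finitely many zero-sum vectors on linked sets. The private variables have arbitrary finite distributions. All these variables and vectors are independent.

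For every block $Q$, each $v\in Q$ computes from $R_v$ a summand $x_{v,Q}$ in a finite abelian group. The *announcement* of $Q$ is $X_Q=\sum_{v\in Q}x_{v,Q}$. The key is a function of $R=(R_v)_v$. Terminal $d$ estimates it from $R_{C_d}$ and the announcements of its own blocks.

**Lemma IV.2.** Given the private variables, an additive scheme can be implemented in $G$ so that every terminal obtains the stated data, and $Y_Z$ is conditionally independent of $R$ given all the announcements.

*Proof.* Generate the zero-sum vectors by Lemma IV.1. For each terminal $d$ and each part $P$ of $\mathrm{An}(d)$, generate a fresh zero-sum vector $t$ on $P$. This is possible because $P$ is connected and hence linked.

If $P$ is a block, each $v\in P$ routes $x_{v,P}+t_v$ to $d$. Given $R$, these values are uniform subject to having sum $X_P$.

If $P=C_d$, do the same in a product group with one coordinate per node, where $v$ encodes $R_v$ in its own coordinate. The sum gives $d$ all of $R_{C_d}$. The terminal does not transmit its own masked value, so the transmitted values are uniform given $R$.

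The masks for different pairs $(d,P)$ are independent. What $Z$ sees while the zero-sum vectors are generated is independent of $R$ and of the masks. The assertion follows. All transmissions follow edge directions and fit into one topological pass. ∎

### C. The main lemma

For $S\subseteq U$, an *$S$-scheme* is an additive scheme over binary vector spaces, with key $\chi\in\{\pm1\}$, in which every block disjoint from $S$ announces zero. Its *advantage* against a family $\mathcal C$ of blocks is
$$\alpha=\mathbb E\,\big|\mathbb E[\chi\mid X_{\mathcal C}]\big|.$$
The best guess of $\chi$ from $X_{\mathcal C}$ is correct with probability $(1+\alpha)/2$. The *product* of independent schemes multiplies their keys and concatenates their announcements. Its error is at most the sum of their errors, and its advantage is the product of their advantages.

**Lemma IV.3.** If no tangle-free subfamily of $\mathcal C$ covers $S$, then there are $S$-schemes whose error and advantage against $\mathcal C$ are both arbitrarily small.

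The perturbation in Step 2 below is similar in spirit to Evans's tangent-space construction for latent-variable models [10]. No result of that paper is used.

*Proof.* We use induction on $|\mathcal C|$, for all $S$ at once. Three cases are immediate.

- Suppose some $v\in S$ lies in no block of $\mathcal C$. Use a uniform bit of $v$ as the key, and let exactly the blocks containing $v$ announce it. Every terminal has $v$ in its home or in one of its blocks. The error and the advantage are zero.
- Suppose some block of $\mathcal C$ is disjoint from $S$. Delete it and apply induction, since it announces zero.
- Suppose $\mathcal C$ covers $S$ and its union is not linked. Apply the splitting. For some $i$, no tangle-free subfamily of $\mathcal C_i$ covers $S\cap P_i$, since otherwise the union of such covers would be a tangle-free cover of $S$. Apply induction to $(S\cap P_i,\mathcal C_i)$. In the resulting schemes, the other blocks of $\mathcal C$ announce zero.

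In the remaining case, $\mathcal C$ covers $S$, so by hypothesis it has $k\ge2$ blocks. It is a tangle, and all its blocks meet $S$. Assume for contradiction that the conclusion fails. Then:

$(*)$ *Along any sequence of $S$-schemes with error tending to $0$, the advantage against $\mathcal C$ tends to $1$.*

Indeed, if the advantage stayed below $1-c$ along a subsequence, products of copies would give the conclusion. In what follows, $\eta$ is a parameter and all limits are as $\eta\to0$.

**Step 1: A key that requires every announcement.** For each $Q\in\mathcal C$, induction gives an $S$-scheme with key $\chi^Q$ whose error and advantage against $\mathcal C\setminus\{Q\}$ are at most $\eta$. Take the product of these schemes, with key $\chi=\prod_Q\chi^Q$. Its error tends to $0$, and $\mathbb E\chi\to0$.

Pad its announcements to lie in a common space $\mathbb F_2^L$, with $L\ge1$. Write $X=X_{\mathcal C}$, let $p$ be its law, and let $X_{-Q}$ omit the announcement of $Q$. Let $g(X)\in\{\pm1\}$ be the best guess of $\chi$. By $(*)$, $\Pr[g(X)\ne\chi]\to0$. Extend $g$ and the decoders arbitrarily to all inputs. Define
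$$f(X)=\prod_{Q\in\mathcal C}\Big(\mathbb E[\chi^Q\mid X]-\mathbb E[\chi^Q\mid X_{-Q}]\Big),$$
with $f=0$ outside the support of $p$.

Each factor depends on only one of the independent schemes. The factors therefore remain independent given $X_{-Q}$, and the factor indexed by $Q$ has conditional mean zero. Hence
$$\mathbb E[f(X)\mid X_{-Q}]=0\qquad(Q\in\mathcal C).\tag{4}$$
Also $|f|\le2^k$ and $\mathbb E|f(X)-\mathbb E[\chi\mid X]|\le k2^k\eta$. Together with $(*)$, this gives $\mathbb E_p|f-g|\to0$. Consequently
$$a:=\mathbb E_p[fg]\to1,\qquad \mathbb E_p[f^2]\to1.\tag{5}$$

**Step 2: A perturbation that no decoder sees.** Let $\Xi=(\mathbb F_2^L\setminus\{0\})^{\mathcal C}$, and write $\langle\xi,x\rangle=\sum_Q\langle\xi_Q,x_Q\rangle$. Let $r$ be the number of pairs $(v,Q)$ with $v\in Q\in\mathcal C$. This number does not depend on $\eta$.

Fix a node $v_0\in\bigcup\mathcal C$. For each $\xi\in\Xi$, it draws an independent bit $\theta_\xi$ with bias $b_\xi=\mathbb E(-1)^{\theta_\xi}$. Take a fresh zero-sum bit vector on the linked set $\bigcup\mathcal C$, and let $v_0$ add $\theta_\xi$ to its entry. Each node then splits its entry into uniformly random summands, one for each block of $\mathcal C$ containing it. This gives $r$ shares $s^\xi_{v,Q}$, uniform subject to having sum $\theta_\xi$. Any proper subset of them is uniform and independent of $\theta_\xi$.

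Now modify the product scheme. Each pair $(v,Q)$ independently keeps its summand with probability $1-\eta$. Otherwise it chooses $\xi\in\Xi$ uniformly, and replaces its summand by a uniform $x$ satisfying $\langle\xi_Q,x\rangle=s^\xi_{v,Q}$. The key $\chi$ is unchanged. Let $\tilde X$ be the modified announcements of $\mathcal C$, and let $\tilde\chi_d$ be the output of the original decoder of $d$ on the modified announcements. Some summand is replaced with probability at most $r\eta$. Thus, uniformly in $b$,
$$\Pr[\tilde\chi_d\ne\chi]\to0,\qquad\Pr[g(\tilde X)\ne\chi]\to0.\tag{6}$$

Distinct blocks of one terminal $d$ are distinct parts of $\mathrm{An}(d)$, so they cannot form a tangle. Hence some block of $\mathcal C$ is not a block of $d$. The input of the decoder therefore involves only a proper subset of the shares of each $\theta_\xi$. It follows that *the joint law of $(\chi,\tilde\chi_d)$ does not depend on $b$*.

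For the same reason, $b_\xi$ affects the law of $\tilde X$ only when all $r$ pairs choose $\xi$. This event has probability $\pi=(\eta/|\Xi|)^r$. On it, $\tilde X$ is uniform subject to $\langle\xi,\tilde X\rangle=\theta_\xi$. If $p_0$ denotes the law of $\tilde X$ when $b=0$, then its law in general is
$$p_0(x)+\pi2^{-kL}\sum_{\xi\in\Xi}b_\xi(-1)^{\langle\xi,x\rangle}.$$
By (4), the Fourier coefficient of the function $f(x)p(x)$ at $\xi$ vanishes whenever some $\xi_Q=0$. Its Fourier expansion is thus supported on $\Xi$. For every sufficiently large $n$, we can therefore choose biases $b_\xi\in[-1,1]$ that give $\tilde X$ the law
$$p_1=p_0+\frac{fp}{a\sqrt n}.\tag{7}$$
Fix such an $n\ge1/\eta$. Note that $p_0$ has full support and $p_0\ge(1-\eta)^rp$.

**Step 3: The new key.** Node $v_0$ draws a private uniform bit $\tau$. Given $\tau$, run $n$ independent copies of the modified scheme, with the biases that give the law $p_\tau$. Index the copies by $i$, and put
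$$\Phi=\sum_{i}\frac{\chi_i-\mathbb E\chi}{\sqrt n},\qquad
\Phi_d=\sum_{i}\frac{\tilde\chi_{d,i}-\mathbb E\tilde\chi_d}{\sqrt n},\qquad
\Psi=\sum_{i}\frac{g(\tilde X_i)-\mathbb E_{p_0}g}{\sqrt n}.$$
Given $\tau$, the difference $\Phi_d-\Phi$ has mean zero by Step 2. The difference $\Psi-\Phi$ has mean $\tau$ by (7) and the definition of $a$. By (6), both conditional variances tend to zero.

By the Berry–Esseen theorem, $\Phi$ converges in law to a standard normal variable, which gives the integers no mass. So with probability tending to $1$,
$$\lfloor\Phi_d\rfloor=\lfloor\Phi\rfloor\ \text{ for all }d,\qquad \lfloor\Psi\rfloor=\lfloor\Phi\rfloor+\tau.$$

We have obtained $S$-schemes with key $(-1)^{\lfloor\Phi\rfloor}$ and error tending to $0$. By $(*)$, this key can be guessed from $(\tilde X_i)_i$ with probability tending to $1$. Since $\Psi$ is a function of $(\tilde X_i)_i$, the same holds for $\tau$. Hence there are events $\mathcal E$ with $p_1^{\otimes n}(\mathcal E)\to1$ and $p_0^{\otimes n}(\mathcal E)\to0$.

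However, (4), (5) and (7) give, for small $\eta$,
$$\sum_x\frac{p_1(x)^2}{p_0(x)}\le1+\frac{\mathbb E_p[f^2]}{a^2n(1-\eta)^r}\le1+\frac2n.$$
By the Cauchy–Schwarz inequality, $p_1^{\otimes n}(\mathcal E)^2\le e^2\,p_0^{\otimes n}(\mathcal E)$. This is a contradiction. ∎

### D. Proof of Theorem IV.1

**Achievability.** Apply Lemma IV.3 with $S=U$ and the family of all blocks, and implement the scheme by Lemma IV.2. Approximate the finitely many private distributions using uniform bits. This gives a code whose error and leakage are arbitrarily small.

Give one terminal an extra unused bit, so that every level set of $Y_Z$ has even size. In each level set, change $K$ at as few points as needed to make it balanced, and leave the decoders unchanged. The changed points have total probability equal to the leakage. The new code has leakage zero and arbitrarily small error. Lemma II.1 combines the coalitions.

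**Converse.** If $M'$ and $M''$ are independent given $B$, then $I(K;M'\mid B)+I(K;M''\mid B)\le H(K\mid B)$. Equivalently,
$$H(K\mid B)\le H(K\mid B,M')+H(K\mid B,M'').\tag{8}$$
Let $\delta=\max_dH(K\mid Y_d)$. By (8), $H(K\mid M_{W\cap W'})\le H(K\mid M_W)+H(K\mid M_{W'})$ for all node sets $W,W'$. Hence $H(K\mid M_A)\le|D|\delta$. This proves (3) when $U=\emptyset$.

Let $\mathcal C$ be a nonempty tangle-free family with union $N$, and let $B=B_{\mathrm{An}(N)}$. We show by induction on $|\mathcal C|$ that
$$H(K\mid B,M_{V\setminus S})\le|\mathcal C|\,(|D|+1)\,\delta\tag{9}$$
whenever $N\subseteq S\subseteq V\setminus Z$ and $S\cap U\subseteq N$. For any part $P$ of $\mathrm{An}(N)$, Lemma III.1(i) and (8) bound the left side of (9) by
$$H(K\mid B,M_{V\setminus(S\cap P)})+H(K\mid B,M_{V\setminus(S\setminus P)}).$$

If $\mathcal C=\{Q\}$, take $P=Q$. The first term is at most $\delta$ by Lemma III.1(ii). The second is at most $|D|\delta$, because $S\setminus Q$ is disjoint from $A$.

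If $|\mathcal C|\ge2$, then $N$ is not linked. Use the splitting and take $P=P_1$. Apply the induction hypothesis to $(\mathcal C_1,S\cap P_1)$ and to $(\mathcal C\setminus\mathcal C_1,S\setminus P_1)$. The variables $B_W$ for these smaller families are functions of $B$, so (9) follows.

Finally, take a tangle-free cover of $U$ and $S=V\setminus Z$. Its blocks are disjoint, so there are at most $|V|$ of them. This gives (3). By Fano's inequality, (3) excludes a perfectly secret bit with arbitrarily small error. ∎

## V. Answering Question 3

### A. Statement of the main theorems

**Theorem V.1.** *Suppose that every coalition has at most two nodes, or that $|D|\le2$. Then the following are equivalent.*

1. *The instance is perfectly feasible.*
2. *The instance is linearly feasible over $\mathbb F_2$.*
3. *The instance is zero-error feasible.*
4. *For every coalition, $U$ is not a disjoint union of traces of blocks.*

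*If every coalition has at most one node, these are also equivalent to zero-leakage feasibility.*

The empty union is allowed in condition 4. For a single node, the condition says that some member of $U$ lies in every home. This is the criterion of [1] in the present language.

A *weighting* over an abelian group is a function $w$ from $U$ to the group such that $w(Q\cap U)=0$ for every block $Q$ and $w(U)\ne0$. Here $w(T)=\sum_{v\in T}w(v)$. Over a field, a weighting exists exactly when the indicator vectors of the traces of blocks do not span the all-ones vector.

**Theorem V.2.** *An instance is linearly feasible over $\mathbb F$ if and only if every coalition has a weighting over $\mathbb F$.*

In particular, Gaussian elimination decides perfect feasibility for $\mathcal Z_2$ in polynomial time. The next result shows that the numerical restrictions in Theorem V.1 cannot be relaxed.

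**Theorem V.3.** *There are instances with three terminals and a single coalition $Z$ of each of the following kinds.*

*(a) $|Z|=2$, and the instance is zero-leakage feasible but not zero-error feasible.*

*(b) $|Z|=3$, and condition 4 holds, but the instance is not zero-error feasible.*

*(c) $|Z|=3$, and the instance is perfectly feasible but not linearly feasible over any field.*

*(d) $|Z|=6$, and the instance is perfectly feasible although condition 4 fails.*

Theorem V.3 is proved in the Appendix. Part (a) resembles the non-robust conditional information inequalities of [11]. Part (c) is a feasibility counterpart of the insufficiency of linear network codes [12].

### B. Proof of Theorem V.2

Let $w$ be a weighting. Each $v\in U$ draws a uniform $m_v\in\mathbb F$, and each block $Q$ announces $\sum_{v\in Q\cap U}m_v$. Every terminal recovers $K=\sum_{v\in U}m_v$. For each $t\in\mathbb F$, the shift $m\mapsto m+tw$ fixes all announcements and adds $t\,w(U)$ to $K$. So $K$ is uniform given the announcements. The implementation in Lemma IV.2 is linear, and Lemma II.1 combines the coalitions.

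Conversely, consider a linear code with error and leakage zero. Its key is not a function of $Y_Z$. Hence there is an $m'$ with $Y_Z(m')=0$ at which some coordinate of the key is nonzero. Keep only that coordinate, and form $\kappa$ from the pair $(0,m')$ as in Section III-C. By linearity, $\kappa(T)=w(T)$, where $w(v)=\kappa(\{v\})$. Every block $Q$ gives a move from $\emptyset$, so (2) yields $w(Q\cap U)=0$. Also $w(U)=K(m')\ne0$. ∎

### C. Proof of Theorem V.1

Fix $Z$. We first find ancestral sets $W_1,W_2$ such that every block is a part of $W_1$, of $W_2$, or of $W_1\cup W_2$. If $D=\{d_1,d_2\}$, take $W_i=\mathrm{An}(d_i)$. If $Z=\{z_1,z_2\}$, take $W_i=\mathrm{An}(z_i)$. Use the empty set for a missing node. The second choice works because every directed path from a block $Q$ of $d$ to $d$ meets $Z$. Thus $Q\subseteq\mathrm{An}(Z\cap\mathrm{An}(d))\subseteq\mathrm{An}(d)$, and $Q$ is a part of the middle set.

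Form a bipartite multigraph $\Gamma$ with edge set $U$. Side $i$ has a vertex for each part of $W_i$ and a separate vertex for each member of $U\setminus W_i$. Each $v\in U$ joins the two vertices that represent it. Call a vertex *closed* if it represents a part that is a block, and *open* otherwise. Let $T_0$ be the union of the traces of the blocks that are parts of $W_1\cup W_2$. Each part of $W_i$ lies in a part of $W_1\cup W_2$, so $T_0$ is a union of edge sets of components of $\Gamma$. Consider the components whose edge sets are nonempty and lie outside $T_0$.

*Case 1: One of these components has an open vertex on each side.* A simple path between two such vertices has odd length. Give its edges the weights $1,-1,\dots,1$, and give all other edges weight $0$. The weights at every closed vertex sum to zero, the weights on $T_0$ vanish, and the total is $1$. This is a weighting over $\mathbb F_2$. In particular, $U$ is not a disjoint union of traces of blocks.

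*Case 2: Each of these components has a side on which all its vertices are closed.* Starting from $\emptyset$, flip the blocks that are parts of $W_1\cup W_2$, one at a time. These are moves, because the current set always respects $W_1\cup W_2$. We reach $T_0$.

Now treat the remaining components in turn. If side $i$ of the current component is closed, flip its blocks one at a time. The current set is always a union of edge sets of components and traces of parts of $W_i$. It therefore respects $W_i$, and these flips are moves. We reach $U$ using disjoint traces, so $Z$ wins and condition 4 fails.

If Case 1 holds for every coalition, then condition 4 holds, and Theorem V.2 gives conditions 1–3. If Case 2 holds for some coalition, then condition 4 fails, and Theorem III.1(a) excludes conditions 1–3.

Finally, suppose $|Z|\le1$. All blocks are then parts of $\mathrm{An}(Z)$, so they are disjoint and contain no tangle. The condition of Theorem IV.1 is therefore condition 4. ∎

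## VI. Conclusions and open problems

We have characterized key-cast against arbitrary coalitions when either the error or the leakage is allowed to tend to zero. The two characterizations agree for one eavesdropping node and separate at two. Binary linear codes remain sufficient for perfect key-cast against two nodes, and linear codes over every field fail against three.

The main open problem is perfect feasibility in general. It is necessary that no coalition wins, and sufficient that all coalitions have weightings over a common field. By Theorem V.3, the sufficient condition is not necessary. We do not know whether the necessary condition is sufficient. It also remains open which instances admit a rate bounded away from zero with vanishing error.

## Appendix

### A. Two constructions

The first construction transfers all feasibility statements about a single coalition to the threshold model.

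**Lemma A.1.** Let $|Z|=\ell$. Obtain $G'$ from $G$ by replacing each node outside $Z\cup D$ by $\ell+1$ copies, and each edge by all edges between copies of its ends. In each sense of Definition II.1, $(G',D,\mathcal Z_\ell)$ is feasible if and only if $(G,D,\{Z\})$ is.

*Proof.* A code for $G'$ runs on $G$ if each node simulates its copies. Conversely, a coalition $Z'\in\mathcal Z_\ell$ misses a copy of every replaced node. Run the code for $G$ on those copies. Then $Z'$ sees only a part of $Y_Z$. Do this independently for every $Z'$ and add the keys, using a group structure on the key alphabet. ∎

For the second construction, take a set $U$ of sources and at least two terminals. For each terminal $d$, specify a family $\mathcal Q_d$ of subsets of $U$ and a possibly empty family $\mathcal P_d$ of *guards*. All these subsets, for a given $d$, are nonempty and pairwise disjoint. Build the network as follows.

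- Add a node $z_d$ with an edge to $d$.
- For each $Q\in\mathcal Q_d$, add a relay with edges from the sources in $Q$ and an edge to $z_d$.
- Join every source outside $\bigcup\mathcal Q_d$ directly to $d$.
- If there are guards, add a node $z'_d$ with an edge to each of the preceding relays of $d$. For each $P\in\mathcal P_d$, add a relay with edges from the sources in $P$ and an edge to $z'_d$.

Let $Z$ consist of all the nodes $z_d$ and $z'_d$. The common ancestors of the terminals are the sources. Each block of $d$ is a set $Q\in\mathcal Q_d$ together with its relay. It can be flipped at $T$ exactly when $Q$ and each guard of $d$ are each contained in $T$ or disjoint from $T$. If there are no guards, a family of blocks is tangle-free exactly when its traces are pairwise disjoint.

### B. Proof of Theorem V.3

(a) In network (1), $U=\{s_1,s_2\}$, and the blocks are $\{s_1,h,w_1\}$ and $\{s_2,h,w_2\}$. Flipping each once wins the game. The only cover of $U$ uses both blocks, and they overlap. Apply Theorems III.1 and IV.1.

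(b) Take $\mathcal Q_1=\{\{1,2\}\}$, $\mathcal Q_2=\{\{2\}\}$ and $\mathcal Q_3=\{\{2,3\}\}$, without guards. There is no partition, but the sequence in Section I wins.

(c) Take $U=\{1,\dots,8\}$, no guards, and
$$\mathcal Q_1=\{14,\,56\},\qquad\mathcal Q_2=\{24,\,57,\,138\},\qquad\mathcal Q_3=\{34,\,67,\,125\},$$
where $14$ denotes $\{1,4\}$, and so on. The functions with sum zero on all these sets are
$$w=(t,\,t,\,t,\,-t,\,-2t,\,2t,\,2t,\,-2t)\quad\text{with }4t=0.$$
Their total is $2t$. In a field, $4t=0$ implies $2t=0$, so no linear code exists.

Over $\mathbb Z_4$, take $t=1$ and run the additive scheme of Section V-B. The shift by $w$ fixes the announcements and adds $2$ to the sum. The high bit of the sum is therefore a perfect key.

(d) Take $U=\{1,2,3\}$, with $\mathcal Q_i=\{\{i\}\}$ and $\mathcal P_i=\{\{j,k\}\}$ whenever $\{i,j,k\}=U$. The traces partition $U$. Let source $i$ draw bits $a_i,b_i$, and put
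$$K=a_1a_2+a_1a_3+a_2a_3+b_1+b_2+b_3\in\mathbb F_2.$$
Send $y_i=a_j+a_k$ through $z'_i$ and $x_i=b_i+a_iy_i$ through $z_i$. Terminal $i$ receives the bits of sources $j$ and $k$ directly, and computes $K=x_i+a_ja_k+b_j+b_k$. Applying $(a_i,b_i)\mapsto(a_i+1,\,b_i+y_i)$ for all $i$ at once is an involution that fixes every $x_i$ and $y_i$ and flips $K$. So the key is perfect. ∎

### C. Complexity

**Theorem A.1.** *Let $\mathcal Z$ be given as a list or as a threshold. Zero-error feasibility is PSPACE-complete. Zero-leakage feasibility is coNP-complete, even for $\mathcal Z_3$ with three terminals.*

*Proof.* **Zero error.** A coalition and a winning sequence can be guessed one move at a time in polynomial space. Savitch's theorem gives membership.

For hardness we use the following theorem of Hearn and Demaine [13]. Consider a graph of maximum degree three with edge weights in $\{1,2\}$. Call an orientation legal if every vertex has incoming weight at least $2$. It is PSPACE-complete to decide whether one given legal orientation can be turned into another by single edge reversals that preserve legality.

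Let $U$ consist of the edges of this graph and two new elements $o$ and $\iota$. Encode each edge direction by a bit. Represent an orientation by the set consisting of $\iota$ and the edges with bit $1$. Let $T_0$ and $T_1$ represent the two given orientations, and let bars denote complements in $U$.

For each edge $e$, consider every assignment to its at most four adjacent edges under which both directions of $e$ satisfy the constraints at its ends. For each such assignment, add a terminal with $\mathcal Q_d=\{\{e\}\}$ and two guards. One guard consists of $o$ and the edges assigned $0$. The other consists of $\iota$ and the edges assigned $1$. At a set representing a legal orientation, these terminals give exactly the legal reversals.

Add two further terminals, with $(\mathcal Q_d,\mathcal P_d)$ equal to $(\{T_0\},\{\bar T_0\})$ and $(\{\bar T_1\},\{T_1\})$. They give exactly the moves
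$$\emptyset\leftrightarrow T_0,\qquad T_1\leftrightarrow U,\qquad\emptyset\leftrightarrow\bar T_1,\qquad\bar T_0\leftrightarrow U.$$
No other move changes $o$ or $\iota$. A shortest winning sequence therefore has the form $\emptyset,T_0,\dots,T_1,U$ or $\emptyset,\bar T_1,\dots,\bar T_0,U$, with only edge flips in between. Complementation preserves moves, and moves are reversible. Hence $Z$ wins exactly when the two orientations are connected by legal reversals.

**Zero leakage.** Infeasibility is certified by a coalition and a tangle-free cover. A family of at least two blocks is tangle-free exactly when its union is not linked and all families in its splitting are tangle-free. This can be checked in polynomial time.

For hardness we reduce from the NP-complete problem Exact Cover [14], which asks whether a set system has a subfamily partitioning its ground set. We may assume that every element lies in some set. Replace an element $j$ lying in $t$ sets by elements $j_1,j'_1,j_2,\dots,j'_{t-1},j_t$, and let the $i$th of those sets use $j_i$. Let $\mathcal Q_1$ consist of the modified sets, which are disjoint. Let $\mathcal Q_2$ consist of all pairs $\{j_i,j'_i\}$, and $\mathcal Q_3$ of all pairs $\{j'_i,j_{i+1}\}$. Use no guards.

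Disjoint pairs that cover $j'_1,\dots,j'_{t-1}$ leave exactly one $j_i$ uncovered, and any $j_i$ can be the one left. So the new system has an exact cover if and only if the original does. This holds exactly when the network has a tangle-free cover.

Lemma A.1 transfers both reductions to the threshold model. ∎
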